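\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\den}{den}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\zz}{\langle\mathbf z\rangle}

\begin{document}

\title[The cubic moment in almost all short intervals]{The Cubic Moment of Maass Form Symmetric Square $L$-Functions in Almost All Short Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balkanova and Frolenkov recently evaluated the cubic moment of Maass form symmetric square $L$-functions over a smoothed interval of length $G\ge T^{6/7+\epsilon}$ around $T$. We show that their asymptotic formula holds for almost all $T$ as soon as $G\ge T^{1/2+\epsilon}$. At most $O(T^{3+\epsilon}/G^5)$ disjoint intervals in $[T,2T]$ are exceptional, so there are no exceptions when $G\ge T^{3/5+\epsilon}$. The proof rests on a mean square estimate for the cubic moment twisted by a power of the spectral parameter. As a second application, we evaluate the unsmoothed cubic moment with error $O(T^{13/7+\epsilon})$.
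\end{abstract}

\maketitle

\section{Introduction}

Moments of symmetric square $L$-functions have been studied since the work of Luo--Sarnak \cite{LS} in the spectral aspect and of Iwaniec--Michel \cite{IM} in the level aspect. For holomorphic forms, with a long average over the weight, the cubic moment was evaluated by Das and Khan \cite{DK}; see also \cite{BFw}. For Maass forms one asks how short the spectral interval may be.

Let $u_j$ run over the Hecke--Maass cusp forms of level one, with spectral parameters $t_j$ and harmonic weights $\alpha_j$, and put $L_j=L(\sym^2u_j,1/2)$. Khan and Young \cite[Theorem 1.3]{KY} proved that
\begin{equation}\label{KY}
\sum_{T<t_j\le T+G}|L_j|^2\ll T^{1+\epsilon}G,\qquad T^{1/5+\epsilon}\le G\le T^{1-\epsilon}.
\end{equation}
For the cubic moment, Li reached $G\ge T^{18/19+\epsilon}$ (see \cite[Section 1]{BF}). Balkanova and Frolenkov \cite[Theorem 1.1]{BF} then found a polynomial $P_6$ of degree six such that
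\[
E(T,G):=\sum_j\alpha_jL_j^3e^{-(t_j-T)^2/G^2}-\int_0^\infty te^{-(t-T)^2/G^2}P_6(\log t)\,dt
\]
satisfies
\begin{equation}\label{BF}
E(T,G)\ll T^{4+\epsilon}G^{-5/2},\qquad G\ll T^{1-\epsilon}.
\end{equation}
The main term has size $TG\log^6T$, so this is an asymptotic formula for $G\ge T^{6/7+\epsilon}$. Our main result bounds the errors in many intervals at once.

\begin{thm}\label{main}
Let $T^{2/5}\le G\le T^{1-\epsilon}$, and let $T_1,\dots,T_R\in[T,2T]$ be at mutual distance at least $G$. Then
\begin{equation}\label{spaced}
\sum_{i\le R}|E(T_i,G)|^2\ll T^\epsilon\left(\frac{T^5}{G^3}+RTG^2\right).
\end{equation}
In particular,
\begin{equation}\label{meansq}
\frac1T\int_T^{2T}|E(t,G)|^2dt\ll T^\epsilon\left(\frac{T^4}{G^2}+TG^2\right).
\end{equation}
If $G\ge T^{1/2+\delta}$ with $0<\delta\le1/4$, then $|E(t,G)|\le T^{1-\delta}G$ for all $t\in[T,2T]$ outside a set of measure $O(T^{1-\delta})$.
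\end{thm}

By \eqref{spaced}, at most $O(T^{3+\epsilon}/G^5)$ of the points satisfy $|E(T_i,G)|\ge TG$. The case $R=1$ reads
\begin{equation}\label{point}
E(T,G)\ll T^{5/2+\epsilon}G^{-3/2}+T^{1/2+\epsilon}G,
\end{equation}
and gives the asymptotic formula in every interval with $G\ge T^{3/5+\epsilon}$.

We note two limitations. First, one would like the exponent $1/2$ for every $T$, and we do not prove this. That exponent is a natural threshold: if all $L_j$ are non-negative, then any smaller exponent valid for every $T$ implies subconvexity for $L_j$. Second, our results concern $L_j^3$. In \cite{BF} the bound $\sum_{T<t_j\le T+G}|L_j|^3\ll T^{1+\epsilon}G$ is stated as a consequence of \eqref{BF}. That deduction appears to need $L_j\ge0$, which to our knowledge is open. Under this assumption, \eqref{point} gives the same bound for $T^{3/5}\le G\le T$.

Theorem \ref{main} comes from an estimate for an oscillating moment. Fix a real function $\omega\in C_c^\infty(0,\infty)$ and let
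\begin{multline*}
\M(\tau)=\sum_j\alpha_jL_j^3\,\omega(t_j/T)t_j^{-2i\tau}\\
+\frac2\pi\int_0^\infty\frac{\zeta(1/2)^3|\zeta(1/2+2it)|^6}{|\zeta(1+2it)|^2}\omega(t/T)t^{-2i\tau}dt.
\end{multline*}

\begin{thm}\label{key}
Fix $\eta>0$. For $T^\eta\le U\le T^{5/8}$ we have
\[
\int_U^{2U}|\M(\tau)|^2d\tau\ll T^{2+\epsilon}U^4.
\]
\end{thm}

This estimate also allows us to remove the Gaussian weight.

\begin{thm}\label{sharp}
We have
\[
\sum_{t_j\le T}\alpha_jL_j^3=\int_0^TtP_6(\log t)\,dt+O(T^{13/7+\epsilon}).
\]
\end{thm}

The proof of Theorem \ref{key} starts along the lines of \cite{BF,BFw}. We express the first twisted moment through Zagier's $L$-series and apply Voronoi summation to these series. In \cite{BF}, the resulting error in the twisted second moment is then summed trivially over the twist. We instead prove an identity which extracts a second Zagier series and turns the twist into the modulus of a quadratic Weyl sum. Roughly,
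\[
\M(\tau)\approx T\sum_{n\le U^4}\frac{L(1/2,\chi_n)^2}{\sqrt n}\sum_{a\asymp T\sqrt n/U^2}\frac{(n/a^2)^{i\tau}}{\sqrt a}\sum_{\substack{y\Mod{2a}\\y^2\equiv n\Mod{4a}}}e\left(\frac y{2a}\right).
\]
The terms with $a=1$ correspond to the dual sum of Khan and Young, and like them we control the $L$-values by a theorem of Heath-Brown. A large sieve inequality then exploits the sum over $a$ and the integral over $\tau$ together. The oscillation removes all main terms. We recover $P_6$ from \eqref{BF}, which is used only for $G=T^{1-\eta}$ with $\eta$ small.

Section \ref{sec:not} fixes notation. Sections \ref{sec:first} and \ref{sec:vor} contain the two summation formulas, which are combined in Section \ref{sec:dual}. The large sieve inequality is proved in Section \ref{sec:ls}, and the theorems in Sections \ref{sec:key} and \ref{sec:end}.

\section{Notations and preliminaries}\label{sec:not}

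\subsection{Maass forms}
Let $\lambda_j(n)$ be the Hecke eigenvalues of $u_j$. We put $\alpha_j=|\rho_j(1)|^2/\cosh\pi t_j\ll t_j^\epsilon$, where $\rho_j(1)$ is the first Fourier coefficient of the $L^2$-normalized form. We have $L(\sym^2u_j,s)=\zeta(2s)\sum_n\lambda_j(n^2)n^{-s}$. With
\[
L_\infty(s,t)=\pi^{-3s/2}\Gamma(s/2)\Gamma(s/2+it)\Gamma(s/2-it),
\]
the function $L_\infty(s,t_j)L(\sym^2u_j,s)$ is entire and invariant under $s\mapsto1-s$. In the Hecke relation $\lambda_j(m^2)\lambda_j(n^2)=\sum_{d|(m^2,n^2)}\lambda_j(m^2n^2/d^2)$, write $d$ as a squarefree number $e$ times a square. For large $\Re s_1,\Re s_2$ this gives
\begin{multline}\label{hecke}
L(\sym^2u_j,s_1)L(\sym^2u_j,s_2)\\
=\zeta(2s_1)\zeta(2s_2)\zeta(s_1+s_2)\sum_{r,m\ge1}\sum_{e|r}\frac{\mu^2(e)\lambda_j(r^2m^2)}{r^{s_1}(em)^{s_2}}.
\end{multline}
The same holds for $\lambda(n,t)=\sum_{ab=n}(a/b)^{it}$ and $L(s,t)=\zeta(s)\zeta(s+2it)\zeta(s-2it)$.

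For $h$ even, holomorphic and rapidly decreasing in $|\Im t|\le1$, the Kuznetsov formula states that
\begin{multline}\label{kuz}
\sum_j\alpha_jh(t_j)\lambda_j(m)\lambda_j(n)+\frac1\pi\int_{\mathbb R}\frac{h(t)\lambda(m,t)\lambda(n,t)}{|\zeta(1+2it)|^2}dt\\
=\delta_{m,n}\frac{g(0)}{\pi^2}+\sum_{c\ge1}\frac{S(m,n;c)}cH\left(\frac{4\pi\sqrt{mn}}c\right),
\end{multline}
where $g(v)=\int_{\mathbb R}th(t)\tanh(\pi t)\cos(2tv)\,dt$ and
\begin{equation}\label{H}
H(x)=\frac{2i}\pi\int_{\mathbb R}\frac{J_{2it}(x)th(t)}{\cosh\pi t}dt=\frac4{\pi^2}\int_0^\infty\cos(x\cosh v)g(v)\,dv.
\end{equation}

\subsection{Inert functions}
Until the end of Section \ref{sec:key}, $T$ is large, $T^\eta\le U\le T^{5/8}$ and $U\le\tau\le2U$. Put
\begin{equation}\label{XYZ}
X=\frac{U^2}T,\quad Y=\frac{U^2}{T^2},\quad Z=\frac{T^2}U,\qquad\text{so that}\quad UY=\frac{X^2}U\le T^{-1/8}.
\end{equation}
Let $\mathbf z=(z_1,z_2,z_3)$, $s_i=1/2+z_i$ and $\zz=1+\sum_i|z_i|$. The real parts $\Re z_i$ stay in a fixed compact subset of $(0,\infty)$. The constant $B$ is arbitrarily large. We write $\oo$ for a quantity which is $O_B((T\zz)^{-B})$ for every $B$.

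Adapting the terminology of \cite{KPY}, we call a smooth function $W(y)=W(y;T,U,\tau,\mathbf z)$ on $\mathbb R$ \emph{inert} if it is supported in a fixed compact subset of $(0,\infty)$, is continuous in $\tau$ and holomorphic in $\mathbf z$, and satisfies $W^{(m)}(y)\ll_{m,B}\zz^{-B}$. No derivatives in $\tau$ are required, so factors such as $T^{i\tau}$ or $y^{z_i}$ may be absorbed in $W$. The letter $W$ denotes an inert function which may change from line to line. It never depends on a variable of summation.

\begin{lem}\label{inert}
For each inert $W$ there is an inert $W^*$ such that, for real $\lambda$,
\[
\int_0^\infty W(y)y^{\pm i\tau}e^{\mp i\lambda y}dy=U^{-1/2}|\lambda|^{\mp i\tau}W^*(\lambda/U)+R(\lambda),
\]
where $R^{(m)}(\lambda)\ll\oo(1+|\lambda|)^{-B}$ for all $m$. The same holds with $2\tau$ in place of $\tau$.
\end{lem}
\begin{proof}
Fix $\omega_0\in C_c^\infty(0,\infty)$ equal to $1$ on a sufficiently large interval, and let $R(\lambda)$ be the integral multiplied by $1-\omega_0(\lambda/U)$. Where this factor is non-zero we have $|\tau/y-\lambda|\gg U+|\lambda|$, so integration by parts bounds $R$ and its derivatives. For $\lambda=Uu$ with $u\asymp1$, the integral equals
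\[
u^{-1\mp i\tau}\int_0^\infty W(y/u)y^{\pm i\tau}e^{\mp iUy}dy.
\]
By the second derivative test, the last integral and all its $u$-derivatives are $O(U^{-1/2}\zz^{-B})$.
\end{proof}

\subsection{Weyl sums and Zagier's $L$-series}
A discriminant is an integer $l\equiv0,1\Mod4$. Let $\rho_c(l)$ be the number of $y\Mod{2c}$ with $y^2\equiv l\Mod{4c}$, and put
\begin{gather*}
\upsilon_c(l)=\sum_{d|c}\mu(d)\rho_{c/d}(l),\qquad \Upsilon_l(s)=\sum_{c\ge1}\frac{\upsilon_c(l)}{c^s},\\
\TT_k(l;c)=\sum_{\substack{y\Mod{2c}\\y^2\equiv l\Mod{4c}}}e\left(\frac{ky}{2c}\right),\qquad K(k,l;c)=\sum_{d|(k,c)}\mu(d)\TT_{k/d}(l;c/d).
\end{gather*}
These symbols are zero unless $k,c$ are positive integers and $l$ is a discriminant. Zagier's $L$-series is $\zeta(2s)\Upsilon_l(s)$.

Write $l>0$ as $\Delta f^2$, where $\Delta$ is $1$ or a fundamental discriminant. For a prime $p$ and $j=v_p(f)$ we have (cf. \cite[Proposition 3]{Zag})
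\begin{equation}\label{local}
\begin{gathered}
\sum_{m\ge0}\rho_{p^m}(l)x^m=(1+x)\mathcal E_j,\qquad\sum_{m\ge0}\upsilon_{p^m}(l)x^m=(1-x^2)\mathcal E_j,\\
\mathcal E_0=(1-\chi_\Delta(p)x)^{-1},\qquad\mathcal E_j=1+px^2\mathcal E_{j-1}.
\end{gathered}
\end{equation}
Thus $\zeta(2s)\Upsilon_l(s)$ is $L(s,\chi_\Delta)$ times a Dirichlet polynomial, and
\begin{equation}\label{Ups}
\Upsilon_{\Delta f^2}(s)\ll f^\epsilon|L(s,\chi_\Delta)|,\qquad\Re s\ge1/2+\epsilon.
\end{equation}
By Heath-Brown \cite[Theorem 2]{HB2}, for fixed $\Re s\in[1/2,1)$,
\begin{equation}\label{HB}
\sum_{0<\Delta\le N}|L(s,\chi_\Delta)|^4\ll(N|s|)^{1+\epsilon}.
\end{equation}

\subsection{The theta multiplier}
Let $\mathrm{Mp}$ be the metaplectic group. It consists of pairs $(g,\mathsf j)$, where $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\mathbb R)$ and $\mathsf j$ is a holomorphic square root of $cz+d$ on the upper half-plane. Let $\widetilde\Gamma$ be the preimage of $SL_2(\mathbb Z)$. A matrix with $c>0$ is identified with its lift by the principal square root.

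The vector $\vartheta=(\vartheta_0,\vartheta_1)$, with $\vartheta_k(z)=\sum_{n\equiv k\,(2)}e(n^2z/4)$, satisfies $\vartheta(\gamma z)=\mathsf j(z)\varrho(\gamma)\vartheta(z)$ for a unitary representation $\varrho$ of $\widetilde\Gamma$; see \cite[\S5]{EZ}. We read vector and matrix indices modulo $2$, and write $\mathbf e_0,\mathbf e_1$ for the standard basis. Poisson summation gives the classical formula
\begin{equation}\label{weil}
\varrho_{km}(\gamma)=\frac1{(1+i)\sqrt c}\sum_{\substack{y\Mod{2c}\\y\equiv k\Mod2}}e\left(\frac{ay^2+2my+dm^2}{4c}\right),\qquad c>0.
\end{equation}
Let $l\equiv m\Mod2$ be a discriminant. For $y=k+2dx$ and $y'=m+2x$ we have
\[
ay^2+2my+dm^2-ak^2-dl\equiv d(y'^2-l)+2ky'\Mod{4c}.
\]
Summing over $d$ and expanding the Ramanujan sum, we find that
\begin{equation}\label{kloo}
\sideset{}{^*}\sum_{d\Mod c}\varrho_{kl}(\gamma)e\left(-\frac{ak^2+dl}{4c}\right)=\frac{\sqrt c}{1+i}K(k,l;c),
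\end{equation}
which is a form of Kohnen's identity (cf. \cite[Section 2]{AD}). The unit vector $\mathbf g(a/c)=\varrho(\gamma)\mathbf e_0$ depends only on $a/c$. Expanding the Ramanujan sum again gives
\begin{equation}\label{gauss}
\upsilon_c(l)=\frac{1+i}{\sqrt c}\sideset{}{^*}\sum_{a\Mod c}\mathbf g_l(a/c)e\left(-\frac{al}{4c}\right).
\end{equation}
In particular, $K(k,l;c)$ and $\upsilon_c(l)$ are $O(\sqrt c)$, and $\Upsilon_l(s)\ll1$ for $\Re s\ge2$.

\section{The first twisted moment}\label{sec:first}

For an inert $W_0$, put $h(t)=W_0(|t|/T)|t|^{-2i\tau}$ and
\[
\M_1(\ell)=\sum_j\alpha_jh(t_j)\lambda_j(\ell^2)L(\sym^2u_j,s_3)+\frac1\pi\int_{\mathbb R}\frac{h(t)\lambda(\ell^2,t)L(s_3,t)}{|\zeta(1+2it)|^2}dt.
\]
Exact formulas for such moments are due to Zagier \cite{Zag} and Balkanova \cite{Bal}. We need a version in the region of absolute convergence.

\begin{lem}\label{first}
There is an inert $W$ such that, for $\Re z_3=3$ and $\ell\ge1$,
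\[
\frac{\M_1(\ell)}{\zeta(2s_3)}=\frac T{\sqrt U}\left(\frac Z\ell\right)^{1-s_3}\sum_{k\ge1}\Upsilon_{k^2+4k\ell}(s_3)\left(\frac k\ell\right)^{i\tau}W\left(\frac k{\ell Y}\right)+O(\oo\ell^4).
\]
\end{lem}
\begin{proof}
Define $g$ and $H$ from $h$ as in \eqref{H}. By Lemma \ref{inert}, for $v\ge0$,
\[
g(v)=T^2U^{-1/2}v^{2i\tau}W(vT/U)+O(\oo(1+v)^{-2}).
\]
In the first term substitute $\cosh v=1+Yy$. Then $v^2/(2Yy)$ is an analytic function of $Yy$ with value $1$ at $0$. Since $UY\le1$, its $i\tau$-th power may be absorbed in $W$. A second application of Lemma \ref{inert} gives
\[
H(x)=T\sqrt U\sum_\pm e^{\pm ix}\int W(y)y^{i\tau}e^{\pm ixYy}dy+\oo=H_0(x)+\oo,
\]
where $H_0(x)=Te^{-ix}x^{-i\tau}W(x/Z)$.

Since $h$ is not holomorphic, we apply \eqref{kuz} to $h^\flat=h*\mathsf k$. Here $\mathsf k$ is a fixed even function whose Fourier transform is smooth, compactly supported and equal to $1$ near $0$. As $h^{(m)}\ll(U/T)^m\zz^{-B}$, Taylor's formula gives $h^\flat(t)-h(t)\ll\oo(1+|t|)^{-B}$ for real $t$. So the spectral side changes by $O(\oo\ell^2)$, the diagonal term is $\oo$, and the transform $H^\flat$ of $h^\flat$ is $H_0+\oo$. Moving the first integral in \eqref{H} to $\Im t=-3/8$ shows that $H^\flat(x)\ll T^2\zz^{-B}x^{3/4}$ for $x\le1$. Hence $H^\flat(x)-H_0(x)\ll\oo\min(1,x^{2/3})$. By Weil's bound,
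\[
\frac{\M_1(\ell)}{\zeta(2s_3)}=\sum_{c,n\ge1}\frac{S(\ell^2,n^2;c)}{cn^{s_3}}H_0\left(\frac{4\pi\ell n}c\right)+O(\oo\ell^2).
\]

We apply Poisson summation in $n$ modulo $c$. Opening the Kloosterman sum and replacing $n$ by a unit multiple gives
\begin{align*}
\sum_{n\Mod c}S(\ell^2,n^2;c)&e\left(-\frac{(2\ell+k)n}c\right)\\
&=\sum_{n\Mod c}\ \sideset{}{^*}\sum_{x\Mod c}e\left(\frac{x(n^2-(2\ell+k)n+\ell^2)}c\right),
\end{align*}
which equals $c\,\upsilon_c(k^2+4k\ell)$. The sum over $c,n$ therefore becomes
\[
T\left(\frac Z{4\pi\ell}\right)^{1-s_3}\sum_{k\in\mathbb Z}\Upsilon_{k^2+4k\ell}(s_3)\int W(y)y^{-s_3-i\tau}e^{ikZy/(2\ell)}dy.
\]
Lemma \ref{inert} completes the proof, since $U/Z=Y$.
\end{proof}

\section{The Voronoi summation formula for Zagier's $L$-series}\label{sec:vor}

A Voronoi formula at $s=1/2$ is proved in \cite{BFV}. For large $\Re s$ there is a short direct proof which treats all moduli alike. In this section $\widehat\phi(u)=\int_{\mathbb R}\phi(y)e(-uy/4)\,dy$. We put $\varepsilon(v)=1$ for $v>0$ and $\varepsilon(v)=i$ for $v<0$.

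\begin{lem}\label{vor}
Let $\Re s>2$, $\varphi\in C_c^\infty(\mathbb R)$, $N>0$ and $k,q\in\mathbb N$. Then
\begin{multline*}
\sum_{D\equiv k^2\Mod{4q}}\Upsilon_D(s)\varphi\left(\frac DN\right)=\frac{N\widehat\varphi(0)}{4q}\sum_{c|q}\frac{\upsilon_c(k^2)}{c^s}\\
+\frac{N^{3/2-s}}{(1+i)q}\sum_{c|q}c^{s-1}\sum_{l\in\mathbb Z}\Upsilon_l(s)K(k,l;c)\varphi^*\left(\frac{lN}{c^2}\right),
\end{multline*}
where
\[
\varphi^*(y)=\frac14\int_{\mathbb R}\varepsilon(v)|v|^{-s-1/2}\widehat\varphi(-1/v)e(vy/4)\,dv.
\]
\end{lem}
\begin{proof}
Let $\phi$ and $\widehat\phi$ be continuous and $O((1+|x|)^{-2})$. We use \eqref{gauss}, Poisson summation in each class $D\equiv m\Mod4$ with $m\in\{0,1\}$, and the relation $\mathbf g_m(\alpha+1)=e(m/4)\mathbf g_m(\alpha)$. This gives
\begin{equation}\label{AA}
\begin{split}
\mathbf A(\beta;\phi)&:=\sum_D\Upsilon_D(s)\phi(D)e(\beta D/4)\mathbf e_D\\
&=\frac{1+i}4\sum_{\alpha\in\mathbb Q}\den(\alpha)^{-s-1/2}\mathbf g(\alpha)\widehat\phi(\alpha-\beta),
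\end{split}
\end{equation}
where $\den(\alpha)$ is the denominator of $\alpha$.

Take $\beta=a/c=\gamma\infty$ with $c>0$. For $\alpha\ne\beta$ write $\alpha=\gamma\alpha'$ and $v=\alpha'+d/c$. Then
\[
\den(\alpha)=c|v|\den(\alpha'),\qquad\alpha-\beta=-\frac1{c^2v},\qquad\mathbf g(\alpha)=\varepsilon(v)\varrho(\gamma)\mathbf g(\alpha').
\]
To check the last relation, let $\alpha'=\gamma'\infty$, where $\gamma'$ has positive lower left entry. If $v>0$, the product of the lifts of $\gamma$ and $\gamma'$ is the lift of $\gamma\gamma'$. If $v<0$, it is the lift of $-\gamma\gamma'$ times $(-I,i)$, and $\varrho((-I,i))=-i$.

Define $\phi_c$ by $\widehat{\phi_c}(v)=\varepsilon(v)|cv|^{-s-1/2}\widehat\phi(-1/(c^2v))$, where now $\phi(y)=\varphi(y/N)$. The function $\widehat{\phi_c}$ is smooth, vanishes at $0$, and is $O((1+|v|)^{-2})$ together with all its derivatives. So \eqref{AA} applies to $\phi_c$, and
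\[
\mathbf A(a/c;\phi)=\frac{1+i}4c^{-s-1/2}\mathbf g(a/c)\widehat\phi(0)+\varrho(\gamma)\mathbf A(-d/c;\phi_c).
\]
Rescaling shows that $\phi_c(l)=(N/c)^{3/2-s}\varphi^*(lN/c^2)$. The left-hand side of the lemma is
\[
\frac1q\sum_{c|q}\ \sideset{}{^*}\sum_{a\Mod c}e\left(-\frac{ak^2}{4c}\right)\mathbf A_k(a/c;\phi),
\]
and we conclude by \eqref{gauss} and \eqref{kloo}.
\end{proof}

\section{Evaluation of $\M(\tau)$}\label{sec:dual}

The next identity combines the sum over $e$ in \eqref{hecke} with the exponential sums of Lemma \ref{vor}.

\begin{lem}\label{ident}
Let $l>0$ be a discriminant, $r,\kappa\in\mathbb N$ and $\xi\in r^{-1}\mathbb N$. Then
\[
\sum_{e|r}\mu^2(e)K\left(\frac\kappa e,l;\frac\kappa{e\xi}\right)=\sum_{\substack{\nu|r\xi,\ g\ge1\\(\nu,g)=1}}g\,\upsilon_{\kappa/(\nu g)}\left(\frac l{g^2}\right)\TT_1\left(\frac{l\nu^2}{g^2};\frac\nu{g\xi}\right).
\]
\end{lem}
\begin{proof}
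Write $l=\Delta f^2$, $\theta=\xi f$ and $Q(y)=y^2+\Delta y+(\Delta^2-\Delta)/4$. Every Weyl sum on either side has the form $\TT_k(\Delta f_1^2;c)$ with $kf_1/c=\theta$. Write its variable of summation as $f_1(2y+\Delta)$ with $y\in f_1^{-1}\mathbb Z$. The Chinese remainder theorem gives
\[
\TT_k(\Delta f_1^2;c)=e(\theta\Delta/2)\prod_pt_p(v_p(k),v_p(f_1)).
\]
Here, with $v=v_p(\theta)$ and $e_p$ the standard character of $\mathbb Q_p/\mathbb Z_p$,
\begin{equation}\label{tp}
t_p(i,j)=p^{i-v}\int_{\{y\in\mathbb Q_p:\ v_p(Q(y))\ge i-j-v\}}e_p(\theta y)\,dy
\end{equation}
if $i+j\ge v$, and $t_p(i,j)=0$ otherwise. The domain in \eqref{tp} lies in $p^{-j}\mathbb Z_p$.

Fix $p$, and put $o_j=t_p(0,j)$ and $\mathcal F_j=\sum_{i\ge0}t_p(i,j)x^i$. If $j\ge1$ and $j\ge v+2$, the domain defining $o_j$ is invariant under $y\mapsto y+p^{-v-1}$. Hence
\begin{equation}\label{ovan}
o_j=0\qquad\text{for }j>\max(v+1,0).
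\end{equation}
If $v\ge0$ and $j\in\{v,v+1\}$, this domain is $p^{-v}\mathbb Z_p$. So for $v\ge0$ we have $o_v=o_{v+1}=1$, and all other $o_j$ vanish. We claim that
\begin{equation}\label{claim}
\mathcal F_j=\mathcal E_j\sum_{m\ge0}o_{j+m}x^m+\sum_{m=1}^j(px)^m\mathcal E_{j-m}o_{j-m}.
\end{equation}

If $v\ge j$, the character in \eqref{tp} is trivial and $t_p(i,j)=\rho_{p^{i+j-v}}(\Delta p^{2j})$. Thus
\begin{equation}\label{vj}
\mathcal F_j=x^{v-j}(1+x)\mathcal E_j,
\end{equation}
which is \eqref{claim}.

Let $v<j=0$. If $\chi_\Delta(p)=1$, the domain in \eqref{tp} consists of two discs of measure $p^{v-i}$ about the roots of $Q$, and the character is constant on each. Otherwise the domain is empty for $i\ge1$, and also for $i=0$ if $\chi_\Delta(p)=-1$. In all cases $\mathcal F_0=o_0\mathcal E_0$, as claimed.

If $v<j$ and $j\ge1$, then \eqref{tp} gives $\mathcal F_j=o_j+px\mathcal F_{j-1}$. By \eqref{local} and \eqref{ovan}, the right-hand side of \eqref{claim} satisfies the same recurrence. This proves \eqref{claim} by induction.

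Now let $i=v_p(\kappa)$ and $j=v_p(f)$. The $p$-factor of the left-hand side of the lemma is the coefficient of $x^i$ in $(1-x^2)\mathcal F_j$ if $p|r$, and in $(1-x)\mathcal F_j$ if $p\nmid r$. The $p$-factor of the right-hand side is the coefficient of $x^i$ in $(1-x^2)\mathcal F_j'$, where $\mathcal F_j'$ is the right-hand side of \eqref{claim} with the first sum restricted to
\[
m\le v_p(r\xi)=v_p(r)+v-j.
\]
If $p|r$, then $\mathcal F_j'=\mathcal F_j$ by \eqref{ovan}. If $p\nmid r$, then $v\ge j$ and $\mathcal F_j'=x^{v-j}\mathcal E_j$, so the factors agree by \eqref{vj}.
\end{proof}

For an inert $W$ define
\begin{equation}\label{Adef}
\A_\tau(n)=\sum_{a\ge1}\frac{\TT_1(n;a)}{\sqrt a}\left(\frac n{a^2}\right)^{i\tau}W\left(\frac n{a^2X^2}\right).
\end{equation}
Also let
\begin{gather*}
b(n)=\sum_{l\nu^2=n}\frac{\Upsilon_l(s_2)}{\nu^{z_2+z_3}}\sum_{(g,\nu)=1}\frac{\Upsilon_{lg^2}(s_3)}{g^{1+z_1-z_3}},\\
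\mathcal Z(\mathbf z)=\zeta(1+z_1+z_2)\zeta(1+z_1-z_2)\prod_{i=1}^3(1-4z_i^2)\zeta(1+2z_i).
\end{gather*}

\begin{prop}\label{dual}
For a suitable inert $W$ in \eqref{Adef},
\[
\M(\tau)=\frac T{(2\pi i)^3}\iiint\mathcal Z(\mathbf z)U^{2z_1}\sum_{n\ge1}\frac{b(n)\A_\tau(n)}{n^{(1+z_1-z_2-z_3)/2}}\,d\mathbf z+O(T^{-B}),
\]
where the lines of integration are $(\Re z_1,\Re z_2,\Re z_3)=(20,10,3)$.
\end{prop}
\begin{proof}
The functional equation gives, for any $\sigma>0$,
\[
L_j=\frac2{2\pi i}\int_{(\sigma)}\frac{L_\infty(1/2+z,t_j)}{L_\infty(1/2,t_j)}L(\sym^2u_j,1/2+z)(1-4z^2)e^{z^2}\frac{dz}z.
\]
For $t\asymp T$ the same formula holds for $L(1/2,t)$ with error $O(T^{-B})$. Indeed, the poles at $z=\pm1/2$ are cancelled, and $e^{z^2}$ is negligible at the other poles of the completed function. By Stirling's formula,
\[
W_0(y)=\omega(y)\prod_{i=1}^3\frac{2L_\infty(s_i,Ty)\,e^{z_i^2}}{T^{z_i}L_\infty(1/2,Ty)\,z_i}
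\]
is inert. Using this $W_0$ in Section \ref{sec:first}, we obtain from \eqref{hecke} that
\[
\M(\tau)=\frac1{(2\pi i)^3}\iiint\frac{\mathcal Z(\mathbf z)T^{z_1+z_2+z_3}}{\zeta(1+z_1-z_2)}\,\mathcal S\,d\mathbf z+O(T^{-B}),
\]
where
\[
\mathcal S=\sum_{r,m\ge1}\sum_{e|r}\frac{\mu^2(e)}{r^{s_1}(em)^{s_2}}\frac{\M_1(rm)}{\zeta(2s_3)}.
\]

Insert Lemma \ref{first} with $\ell=rm$. Put $D=k^2+4krm$ and $y=DY/k^2$, so that $\ell Y/k=(y-Y)/4$. By \eqref{XYZ}, the factor $(1-Y/y)^{-i\tau}$ may be absorbed in $W$. With $\varphi(y)=y^{-i\tau}W(y)$ we get
\begin{multline*}
\mathcal S=\frac T{\sqrt U}Z^{1-s_3}Y^{1+s_2-s_3}\sum_{r,k\ge1}\sum_{e|r}\frac{\mu^2(e)r^{s_2-s_1}k^{s_3-1}}{(ek)^{s_2}}\\
\times\sum_{D\equiv k^2\Mod{4kr}}\Upsilon_D(s_3)\varphi\left(\frac{DY}{k^2}\right)+\oo.
\end{multline*}

Apply Lemma \ref{vor} with $q=kr$ and $N=k^2/Y$. By Lemma \ref{inert}, we have $\widehat\varphi(0)=\oo$ and
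\[
\widehat\varphi(-1/v)=U^{-1/2}|v|^{-i\tau}W(Uv)+R(\pi/(2v)).
\]
The function $\varepsilon(v)|v|^{-s_3-1/2}R(\pi/(2v))$ is smooth, and all its derivatives have $L^1$-norm $\oo$. So another application of Lemma \ref{inert} gives
\[
\varphi^*(y)=U^{s_3-3/2}|y|^{i\tau}W(y/U^2)+O(\oo(1+|y|)^{-2}).
\]
The errors contribute $O(\oo(kr)^5)$ to the sum over $D$, which is summable on our lines. With $\kappa=ek$ and $\xi=k/c$, the condition $c|kr$ becomes $r\xi\in\mathbb N$. Thus
\begin{multline*}
\mathcal S=TU^{s_3-2}Z^{1-s_3}Y^{z_2}\sum_{l,r,\kappa\ge1}\ \sum_{\xi\in r^{-1}\mathbb N}\frac{\Upsilon_l(s_3)\xi^{1-s_3}}{r^{1+z_1-z_2}\kappa^{s_2}}(l\xi^2)^{i\tau}W\left(\frac{l\xi^2}{X^2}\right)\\
\times\sum_{e|r}\mu^2(e)K\left(\frac\kappa e,l;\frac\kappa{e\xi}\right)+\oo.
\end{multline*}

Now insert Lemma \ref{ident} and replace $l$ by $lg^2$. Write $\kappa=\nu g\kappa'$, $\xi=\nu/(ga)$ and $r=gad$. All sums converge absolutely. The sum over $\kappa'$ is $\Upsilon_l(s_2)$, and the sum over $d$ is $\zeta(1+z_1-z_2)$. With $n=l\nu^2$, the multiple sum becomes
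\[
\zeta(1+z_1-z_2)\sum_{n,a\ge1}b(n)\frac{\TT_1(n;a)}{a^{3/2+z_1-z_2-z_3}}\left(\frac n{a^2}\right)^{i\tau}W\left(\frac n{a^2X^2}\right).
\]
Changing $W$, we may replace $a^{z_2+z_3-z_1-1}$ by $(\sqrt n/X)^{z_2+z_3-z_1-1}$. Finally, by \eqref{XYZ},
\[
T^{z_1+z_2+z_3}U^{s_3-2}Z^{1-s_3}Y^{z_2}X^{1+z_1-z_2-z_3}=U^{2z_1}.\qedhere
\]
\end{proof}

\section{A large sieve inequality for Weyl sums}\label{sec:ls}

\begin{prop}\label{LS}
For any inert $W$, any $N\ge1$ and any complex numbers $b_n$,
\[
\int_U^{2U}\Bigl|\sum_{N\le n<2N}b_n\A_\tau(n)\Bigr|^2d\tau\ll T^\epsilon\zz^{-B}(N+U^2)\sum_{N\le n<2N}|b_n|^2.
\]
\end{prop}

This is a relative of the large sieve of Deshouillers and Iwaniec \cite{DI}. For the link between Weyl sums and forms of weight $1/2$, see \cite{DFI,AD}. Our proof uses Poincar\'e series supported on the open Bruhat cell as in \cite{CPS}, the resolvent bound of Goldfeld and Sarnak \cite{GS}, and the thickening of a closed horocycle, in the spirit of \cite{Rez}. By linearity in $W$, we may omit the factor $\zz^{-B}$ throughout.

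\subsection{Poincar\'e series}
Let $\mathscr H$ be the Hilbert space of functions $P:\mathrm{Mp}\to\mathbb C^2$ which satisfy $P(\gamma g)=\varrho(\gamma)P(g)$ and are square integrable on $\widetilde\Gamma\backslash\mathrm{Mp}$. Let $\mathsf n(x)$, $\mathsf a(e^v)$ and $\bar{\mathsf n}(u)$ be the one-parameter subgroups which send $z$ to $z+x$, $e^vz$ and $z/(uz+1)$. Denote the corresponding right derivatives by $\mathsf E,\mathsf H,\mathsf F$. The Casimir operator
\begin{equation}\label{cas}
\Omega=\mathsf H^2+\mathsf H+\mathsf F\mathsf E
\end{equation}
is essentially self-adjoint on the smooth vectors of $\mathscr H$ \cite{NS}. We use the same letter for its closure.

For $t>0$, let $[x,t,u]\in\mathrm{Mp}$ be the map $z\mapsto x-t/(z+u)$ with $\mathsf j(z)=t^{-1/4}\sqrt{z+u}$. Its bottom row is $t^{-1/2}(1,u)$. In these coordinates Haar measure is $t^{-2}dx\,dt\,du$, and
\begin{equation}\label{coord}
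\mathsf E=\partial_u,\qquad\mathsf H=-t\partial_t-u\partial_u,\qquad\Omega=t^2\partial_t^2-t\partial_x\partial_u.
\end{equation}
Take a fixed $\psi\in C_c^\infty(0,\infty)$ and a function $\Phi\in C^\infty(0,\infty)$ vanishing on $[2U,\infty)$. Put
\[
F(t,u)=\frac14\int_0^\infty\Phi(t\lambda)\psi(\lambda)e(\lambda u/4)\,d\lambda.
\]
Let $f([x,t,u])=e(x/4)F(t,u)\mathbf e_1$, and let $f=0$ elsewhere on $\mathrm{Mp}$. This function is smooth, since $t\ll U$ on its support. Define
\[
P[\Phi,\psi](g)=\sum_{\gamma\in\langle\mathsf n(1)\rangle\backslash\widetilde\Gamma}\varrho(\gamma)^{-1}f(\gamma g).
\]
We shall twice use the following fact: a centred rectangle of area $A$ contains $O(1+A)$ primitive vectors of any unimodular lattice.

\begin{lem}\label{triv}
Suppose that $(v\partial_v)^m\Phi(v)\ll_mU^m(v/U)^\sigma$ for all $m$, where $3/2\le\sigma\le3$. Then $P[\Phi,\psi]$ is a smooth vector of $\mathscr H$ and $\|P[\Phi,\psi]\|\ll U^{-1/2}$; this bound uses only $m\le2$. With $\mathcal D=v^2\partial_v^2+\pi^2v/4$ and $\psi_1=2\psi/(\pi i\lambda)$, we have
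\begin{equation}\label{lie}
\begin{gathered}
\Omega P[\Phi,\psi]=P[\mathcal D\Phi,\psi],\qquad\mathsf HP[\Phi,\psi]=P[\Phi,(\lambda\psi)'],\\
\mathsf EP[\Phi,\psi_1]=P[\Phi,\psi],\qquad\mathsf FP[\Phi,\psi]=(\Omega-\mathsf H^2-\mathsf H)P[\Phi,\psi_1].
\end{gathered}
\end{equation}
\end{lem}
\begin{proof}
We have $|f(g)|\ll_U(\Im gi)^\sigma$, so the series converges locally uniformly. By Plancherel's theorem,
\[
\int_{\mathbb R}|F(t,u)|^2(1+|u|/U)^4du\ll(t/U)^{2\sigma}.
\]
Split $F$ into dyadic pieces with $t\asymp t_0\ll U$ and $U+|u|\asymp R$. By the lattice point bound, the series of one piece has $O(R/t_0)$ non-zero terms at each $g$. By Cauchy's inequality and unfolding, its squared norm is
\[
\ll\frac R{t_0}\cdot\frac1{t_0}\left(\frac{t_0}U\right)^{2\sigma}\left(\frac UR\right)^4=\frac1U\left(\frac{t_0}U\right)^{2\sigma-2}\left(\frac UR\right)^3.
\]
Adding the norms proves the bound. The formulas \eqref{lie} hold term by term, by \eqref{coord} and \eqref{cas}. They show that every derivative of $P[\Phi,\psi]$ is a combination of series of the same type, and so lies in $\mathscr H$.
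\end{proof}

\begin{lem}\label{norm}
Let $W$ be inert, let $\int_U^{2U}|\beta(\tau)|^2d\tau=1$, and put
\begin{equation}\label{Phi}
\Phi(v)=\int_U^{2U}\beta(\tau)v^{1/2+i\tau}W(v/X^2;\tau)\,d\tau.
\end{equation}
Then $\|P[\Phi,\psi]\|\ll T^\epsilon$.
\end{lem}
\begin{proof}
Fix a smooth $\chi$ equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$. For $\Re w=3/2$ put $\PP(w)=P[v^w\chi(v/U),\psi]$. By Lemma \ref{triv}, $\|\PP(w)\|\ll U|w|^2$ and
\begin{equation}\label{res}
(\Omega-w(w-1))\PP(w)=\RR(w):=P[\Psi_w,\psi],
\end{equation}
where
\[
\Psi_w(v)=v^w\left(\frac{2wv}U\chi'\left(\frac vU\right)+\frac{v^2}{U^2}\chi''\left(\frac vU\right)+\frac{\pi^2v}4\chi\left(\frac vU\right)\right).
\]
Consider the rectangle $1/2+\epsilon\le\Re w\le3/2$, $U/2\le\Im w\le3U$. Lemma \ref{triv} with $\sigma=\Re w+1$ shows that $\RR(w)$ is holomorphic there, with norm $O(U^{\Re w+1/2})$. Also $|\Im(w(w-1))|\ge\epsilon U$. Since $\Omega$ is self-adjoint, \eqref{res} extends $\PP(w)$ holomorphically to the rectangle, and
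\[
\|\PP(w)\|\ll U^{\Re w-1/2}.
\]

Let $w=1/2+\epsilon+i\tau$ and $w'=1/2+\epsilon+i\tau'$ lie in the rectangle. Self-adjointness and \eqref{res} give
\[
(w-\overline{w'})(w+\overline{w'}-1)\langle\PP(w),\PP(w')\rangle=\langle\PP(w),\RR(w')\rangle-\langle\RR(w),\PP(w')\rangle.
\]
The factor on the left is $i(\tau+\tau')(2\epsilon+i(\tau-\tau'))$. Therefore
\begin{equation}\label{gram}
\langle\PP(w),\PP(w')\rangle\ll\frac{U^{2\epsilon}}{1+|\tau-\tau'|}.
\end{equation}

Let $\widetilde W(s;\tau)=\int W(y;\tau)y^{-s-1}dy\ll(1+|s|)^{-B}$. By \eqref{XYZ}, $\chi(v/U)=1$ on the support of $\Phi$. Mellin inversion gives
\[
P[\Phi,\psi]=\frac1{2\pi i}\int_{(1)}X^{-2s}\int_U^{2U}\beta(\tau)\widetilde W(s;\tau)\PP(1/2+s+i\tau)\,d\tau\,ds.
\]
Truncate at $|\Im s|=U/2$ and move the remaining segment to $\Re s=\epsilon$. Both steps cost $O(T^{-B})$ in norm, because $U\ge T^\eta$ and $X\ge1/T$. On the new segment, \eqref{gram} and Schur's test bound the norm of the inner integral by $O(U^{2\epsilon}(1+|s|)^{-B})$. Also $|X^{-2s}|\le T^{2\epsilon}$. The lemma follows on renaming $\epsilon$.
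\end{proof}

\begin{lem}\label{horo}
For a smooth vector $P\in\mathscr H$ and $N\ge1$,
\[
\int_0^1|P(\mathsf n(x)\mathsf a(1/N))|^2dx\ll\left(1+\frac{U^2}N\right)\sum_{k,m\in\{0,1\}}\|(U^{-2}\mathsf F)^k\mathsf H^mP\|^2.
\]
\end{lem}
\begin{proof}
Apply the one-dimensional Sobolev inequality along $\mathsf a$ and then along $\bar{\mathsf n}$. The left-hand side is
\[
\ll U^2\sum_{k,m}\int_0^1\int_0^1\int_0^{U^{-2}}\bigl|(U^{-2}\mathsf F)^k\mathsf H^mP(\mathsf n(x)\mathsf a(e^v/N)\bar{\mathsf n}(u))\bigr|^2du\,dv\,dx.
\]
On this region Haar measure is $\asymp N\,du\,dv\,dx$. The bottom rows $(Ne^{-v})^{1/2}(u,1)$ lie in a centred rectangle of area $4N/U^2$. So the region covers each point of $\widetilde\Gamma\backslash\mathrm{Mp}$ at most $O(1+N/U^2)$ times, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{LS}}
Let $\beta$ and $\Phi$ be as in Lemma \ref{norm}, and put $\A(n)=\int_U^{2U}\beta(\tau)\A_\tau(n)\,d\tau$. By duality it suffices to show that
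\begin{equation}\label{dualLS}
\sum_{N\le n<2N}|\A(n)|^2\ll T^\epsilon(N+U^2).
\end{equation}
Choose $\psi$ equal to $1$ on $[1,2]$ and let $P=P[\Phi,\psi]$. At $g=\mathsf n(x)\mathsf a(1/N)$, only the principal lifts of matrices with $c>0$ contribute to the series. For these,
\[
\gamma g=[a/c,\ N/c^2,\ N(x+d/c)].
\]
Let $n>0$ be a discriminant and $P_n$ the component of $P$ of index $n$ modulo $2$. Unfolding and \eqref{kloo} with $k=1$ give
\begin{align*}
\int_0^1P_n(\mathsf n(x)\mathsf a(1/N))e(-nx/4)\,dx&=\frac{\psi(n/N)}{(1-i)N}\sum_{c\ge1}\sqrt c\,\TT_1(n;c)\Phi\left(\frac n{c^2}\right)\\
&=\frac{\psi(n/N)\sqrt n}{(1-i)N}\A(n).
\end{align*}
By Bessel's inequality in each component, the left-hand side of \eqref{dualLS} is at most $2N\int_0^1|P(\mathsf n(x)\mathsf a(1/N))|^2dx$. The function $U^{-2}\mathcal D\Phi$ again has the form \eqref{Phi}, with another inert function. So by \eqref{lie} and Lemma \ref{norm}, the four norms in Lemma \ref{horo} are $O(T^\epsilon)$. This proves \eqref{dualLS}.\qed

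\section{Proof of Theorem \ref{key}}\label{sec:key}

Split the sum in Proposition \ref{dual} into blocks $N\le n<2N$ with $N=1,2,4,\dots$. In each block, move $z_2$ and $z_3$ to the lines with real part $\epsilon$. The possible simple poles of $b(n)$ at $z_2=1/2$ and $z_3=1/2$ are cancelled by zeros of $\mathcal Z$. If $N\le U^4$, move also $z_1$ to $\Re z_1=2\epsilon$. No pole is crossed, and the series defining $b(n)$ converges absolutely throughout, by \eqref{Ups}.

On the new lines, \eqref{Ups} gives $b(\Delta f^2)\ll f^\epsilon|L(s_2,\chi_\Delta)L(s_3,\chi_\Delta)|$. By \eqref{HB} and Cauchy's inequality,
\[
\sum_{N\le n<2N}|b(n)|^2\ll N^{1+2\epsilon}\zz^2.
\]
The coefficients $b(n)$ do not depend on $\tau$. By Minkowski's inequality and Proposition \ref{LS}, the norm of the block in $L^2([U,2U])$ is
\[
\ll T^{1+\epsilon}N^{2\epsilon}\left(\frac{U^4}N\right)^{\Re z_1/2}(N+U^2)^{1/2}.
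\]
Recall that $\Re z_1=20$ when $N>U^4$. The sum over $N$ is therefore $O(T^{1+O(\epsilon)}U^2)$, as required.\qed

\section{Proof of Theorems \ref{main} and \ref{sharp}}\label{sec:end}

For a function $h$ on $\mathbb R$ put
\[
E(h)=\sum_j\alpha_jL_j^3h(t_j)-\int_0^\infty th(t)P_6(\log t)\,dt.
\]

\begin{lem}\label{general}
Let $T^{2/5}\le G\le T^{1-\epsilon}$ and $h(t)=\int e^{-(t-u)^2/G^2}dm(u)$, where $m$ is a complex measure on $[T,2T]$ of total variation at most $T$. Then
\[
E(h)\ll T^\epsilon\left(T^{5/2}\|h''\|_2+T^{1/2}\|h\|_1+T^{5/4}\|h\|_\infty+1\right).
\]
\end{lem}
\begin{proof}
Let $\eta=\epsilon/5$ and $G_0=T^{1-\eta}$. Take $\mathsf k$ as in the proof of Lemma \ref{first}, and write $\mathsf k_{G_0}(t)=G_0^{-1}\mathsf k(t/G_0)$. Put $h_0=h*\mathsf k_{G_0}$ and $h_1=h-h_0$. Both functions are $O((T+|t|)^{-B})$ outside $[T/2,3T]$.

The Fourier transform of $\mathsf k$ has compact support, so $\mathsf k$ is the convolution of $e^{-t^2}$ with a Schwartz function $\tilde{\mathsf k}$. Hence
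\[
E(h_0)=\frac1{G_0}\int_{\mathbb R}(h*\tilde{\mathsf k}_{G_0})(u)E(u,G_0)\,du.
\]
The range $u\notin[T/2,3T]$ is negligible. In the remaining range, \eqref{BF} gives $E(u,G_0)\ll T^{3/2+3\eta}$. Thus $E(h_0)\ll T^{1/2+4\eta}\|h\|_1+1$.

Choose $\omega$ equal to $1$ on $[1/2,3]$. The Fourier transform of $h_1$ is supported on $|\xi|\gg1/G_0$ and is $O(T^2e^{-\xi^2G^2/4})$. By Plancherel's theorem, the integral in $E(h_1)$ is therefore negligible. Write
\[
\omega(t/T)h_1(t)=\int_{\mathbb R}\beta(\tau)t^{-2i\tau}d\tau,\qquad\beta(\tau)=\frac1\pi\int_0^\infty\omega(t/T)h_1(t)t^{2i\tau}\frac{dt}t.
\]
Insert the Fourier integral of $h_1$ in $\beta(\tau)$ and integrate by parts in $t$. This gives $\beta(\tau)\ll(T+|\tau|)^{-B}$ unless $T^{\eta/2}\le|\tau|\le T^{5/8}$. Next, $\|h_1^{(k)}\|_2\ll T^{2-k}\|h''\|_2$ for $k\le2$, so
\[
\int_{\mathbb R}\tau^4|\beta(\tau)|^2d\tau\ll T^3\|h''\|_2^2.
\]
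We have $\M(-\tau)=\overline{\M(\tau)}$. Cauchy's inequality and Theorem \ref{key}, applied on dyadic ranges, give
\[
\int_{\mathbb R}\beta(\tau)\M(\tau)\,d\tau\ll T^{5/2+\epsilon}\|h''\|_2+1.
\]
Up to a negligible error, the left-hand side is $\sum_j\alpha_jL_j^3h_1(t_j)$ plus the contribution of the continuous spectrum. By H\"older's inequality, the fourth moment of $\zeta$ and the bound $\int_0^T|\zeta(1/2+it)|^{12}dt\ll T^{2+\epsilon}$ of \cite{HB1}, that contribution is $O(T^{5/4+\epsilon}\|h\|_\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h(t)=\sum_ic_ie^{-(t-T_i)^2/G^2}$ with $\sum_i|c_i|^2=1$. The spacing of the $T_i$ gives
\[
\|h''\|_2\ll G^{-3/2},\qquad\|h\|_1\ll R^{1/2}G,\qquad\|h\|_\infty\ll1.
\]
Also $T^{5/2}G^{-3/2}+T^{1/2}G\ge T^{13/10}\ge T^{5/4}$. So Lemma \ref{general} and duality prove \eqref{spaced}. To get \eqref{meansq}, take the points $T+u+iG$ which lie in $[T,2T]$ and integrate over $0\le u\le G$. If $G\ge T^{1/2+\delta}$, the right-hand side of \eqref{meansq} is $O(T^{2-4\delta+\epsilon}G^2)$, and the last assertion follows from Chebyshev's inequality.
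\end{proof}

To remove the smoothing we need a bound with absolute values. It follows from the Hal\'asz--Montgomery method and Rankin--Selberg theory, used as in \cite{DKo}.

\begin{lem}\label{abs}
For $G\asymp T^{3/7}$ we have $\sum_{T<t_j\le T+G}|L_j|^3\ll T^{13/7+\epsilon}$.
\end{lem}
\begin{proof}
The lifts $\sym^2u_j$ are cuspidal on $GL_3$ \cite{GJ} and pairwise distinct \cite{Ram}. Let $A_j(m,n)$ be their Hecke eigenvalues. For $\mathbf n=(d,m,n)\in\mathbb N^3$ put $|\mathbf n|=d^3m^2n$ and $A_j(\mathbf n)=A_j(m,n)$. Cauchy's identity for Schur functions gives
\begin{gather*}
L(\sym^2u_j\times\sym^2u_k,s)=\sum_{\mathbf n}\frac{A_j(\mathbf n)\overline{A_k(\mathbf n)}}{|\mathbf n|^s},\\
L(\sym^2u_j,s)^4=\sum_{\mathbf n}\frac{c(\mathbf n)A_j(\mathbf n)}{|\mathbf n|^s},
\end{gather*}
where $c(\mathbf n)\ll|\mathbf n|^\epsilon$ does not depend on $j$. By \cite{Bru}, $\sum_{|\mathbf n|\le x}|A_j(\mathbf n)|^2\ll x^{1+\epsilon}t_j^\epsilon$.

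Let $t_j,t_k\in(T,T+G]$. The first series has analytic conductor $O(T^6G^2)$ and is entire for $j\ne k$. Let $M=T^{4+\epsilon}$. Using the convexity bound on $\Re s=\epsilon$ when $j\ne k$, we obtain
\[
\sum_{\mathbf n}A_j(\mathbf n)\overline{A_k(\mathbf n)}e^{-|\mathbf n|/M}\ll T^{O(\epsilon)}(\delta_{j,k}T^4+T^3G).
\]
The approximate functional equation gives
\[
|L_j|^4\ll1+T^{O(\epsilon)}\int_{|u|\le T^\epsilon}\Bigl|\sum_{|\mathbf n|\le M}\frac{c(\mathbf n)A_j(\mathbf n)}{|\mathbf n|^{1/2+\epsilon+iu}}\Bigr|du.
\]
By duality, for any set $J$ of forms in the interval,
\begin{equation}\label{eighth}
\sum_{j\in J}|L_j|^8\ll T^{O(\epsilon)}(T^4+|J|T^{24/7}).
\end{equation}
Fix $\delta>0$, put $V=T^{3/7+\delta}$, and let $J$ be the set of forms with $|L_j|>V$. For small $\epsilon$, the second term in \eqref{eighth} is absorbed by the left-hand side. So $\sum_{j\in J}|L_j|^3\ll T^{4+O(\epsilon)}V^{-5}\ll T^{13/7}$. By \eqref{KY}, the other forms contribute $O(VT^{1+\epsilon}G)=O(T^{13/7+\delta+\epsilon})$.
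\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $G=T^{3/7}$ and
\[
h(t)=\frac1{\sqrt\pi G}\int_T^{2T}e^{-(t-u)^2/G^2}du.
\]
Then $\|h''\|_2\ll G^{-3/2}$, $\|h\|_1=T$ and $\|h\|_\infty\le1$. Lemma \ref{general} gives $E(h)\ll T^{13/7+\epsilon}$. The function $h$ differs from the indicator function of $(T,2T]$ by $O(e^{-(t-T)^2/G^2}+e^{-(t-2T)^2/G^2})$. By Lemma \ref{abs}, replacing $h$ by this indicator changes $E(h)$ by $O(T^{13/7+\epsilon})$. Summing over dyadic intervals completes the proof.
\end{proof}

\end{document}
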